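\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\I}{i}
\newcommand{\T}{\mathcal T(S)}
\newcommand{\dL}{d_{\mathrm{Th}}}
\newcommand{\GL}{\mathcal G}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\HH}{\mathbb H}
\newcommand{\tbeta}{\widetilde\beta}

\begin{document}

\title{Shadows of Thurston geodesics: absolute constants and no backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the shadow of a Thurston geodesic to the curve graph is a reparametrized quasi-geodesic with constants independent of the surface. The same holds in every subsurface, annuli included, that the maximally stretched lamination crosses. We also show that any two points of Teichm\"uller space are joined by a Thurston geodesic that does not backtrack in any non-annular subsurface.
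\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{Thu86} measured the distance between two hyperbolic structures on a surface $S$ by the logarithm of the best Lipschitz constant of a map from one to the other. The result is an asymmetric geodesic metric $\dL$ on Teichm\"uller space $\T$. Geodesics with the same endpoints can stray far apart, but Lenzhen, Rafi and Tao \cite{LRT15} showed that they look alike in the curve graph: the systoles along each of them trace a reparametrized quasi-geodesic. Their constants depend on $S$, although the curve graphs are uniformly hyperbolic \cite{Aou13,Bow14,CRS14,HPW15}. Our first result removes this dependence, and it applies to points that need not lie on a geodesic.

For a non-annular subsurface $W\subseteq S$, let $d_W(X,Y)$ be the distance in the curve graph of $W$ between the shortest curves of $W$ in the metrics $X$ and $Y$. For an annulus, $d_W$ is the relative twisting.

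\begin{theorem}\label{Thm:Defect}
There is an absolute constant $K$ such that, for every $S$ and all $X,Y,Z\in\T$,
\[
d_S(X,Y)+d_S(Y,Z)-d_S(X,Z)\le K\big(\dL(X,Y)+\dL(Y,Z)-\dL(X,Z)\big)+K.
\]
\end{theorem}

We say that a path $X_t$ has \emph{$K$--bounded backtracking in $W$} if
\[
d_W(X_r,X_s)+d_W(X_s,X_t)\le d_W(X_r,X_t)+K\qquad\text{for all } r\le s\le t .
\]
The shadow of such a path is a reparametrized quasi-geodesic with multiplicative constant one (see \S\ref{Sec:ShadowMap}). This gives the following.

\begin{corollary}
There is an absolute constant $K$ such that, on every surface, the shadow of every Thurston geodesic to the curve graph is a reparametrized $(1,K)$--quasi-geodesic.
\end{corollary}

Teichm\"uller geodesics have quasi-geodesic shadows in subsurfaces as well \cite{Raf14}. Along a Thurston geodesic $\GL$, however, a subsurface that misses the maximally stretched lamination $\lambda_\GL$ can be deformed and then restored \cite[\S6]{LRT15}. Lenzhen, Modami, Rafi and Tao \cite{LMRT24} proved that the shadow is a reparametrized quasi-geodesic in every non-annular subsurface that meets $\lambda_\GL$, again with constants depending on $S$. For annuli, Dumas, Lenzhen, Rafi and Tao \cite{DLRT20} related the total twisting to the minimal length of the core curve. We show the following.

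\begin{theorem}\label{Thm:Subsurface}
There is an absolute constant $K$ with the following property. Let $\GL$ be a Thurston geodesic in $\T$, for any $S$. Let $W$ be a non-annular subsurface that meets $\lambda_\GL$, or an annulus whose core crosses $\lambda_\GL$. Then $\GL$ has $K$--bounded backtracking in $W$.
\end{theorem}

To treat all subsurfaces at once, \cite{LMRT24} assumes that $\lambda_\GL$ is nearly filling. For a typical pair of endpoints, $\lambda_\GL$ is a single curve. Our main result is that no assumption is needed if the geodesic is well chosen.

\begin{theorem}\label{Thm:Exist}
There is a constant $K=K(S)$ such that any two points of $\T$ are joined by a Thurston geodesic that has $K$--bounded backtracking in every non-annular subsurface. If $S$ is closed, every harmonic stretch line has this property.
\end{theorem}

Harmonic stretch lines were introduced by Pan and Wolf \cite{PW22}. They are the Thurston geodesics that arise as limits of harmonic map rays, and exactly one passes through each ordered pair of distinct points. We deduce Theorem~\ref{Thm:Exist} from a statement about the rays themselves.

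\begin{theorem}\label{Thm:Ray}
If $S$ is closed, there is a constant $K=K(S)$ such that every harmonic map ray has $K$--bounded backtracking in every non-annular subsurface.
\end{theorem}

We leave two questions open. We do not know whether the constant in Theorem~\ref{Thm:Exist} can be made absolute. Nor do we know whether the geodesic can also be chosen not to backtrack in the annuli that $\lambda_\GL$ does not cross.

\subsection*{Outline of the proof}
The arguments of \cite{LRT15,LMRT24} follow a curve along the geodesic until it becomes horizontal. We compare intersection numbers instead. Along a Thurston geodesic there is a measured lamination $F$ with $e^t\I(F,\cdot)\le \ell_{X_t}$, and equality holds along $\lambda_\GL$. Let $\alpha$ be a systole of $X_t$ and put $u=e^t/\ell_{X_t}(\alpha)$. Then $u$ is non-decreasing in $t$, the curve $\alpha$ meets $F$ at most $1/u$ times, and it meets $\lambda_\GL$ at most a multiple of $u$ times. In \S\ref{Sec:Criterion} we show that such bounds rule out backtracking. The lemmas of \S\ref{Sec:Hyperbolic} localize the bounds to a subsurface, and \S\ref{Sec:Shadow} proves Theorems~\ref{Thm:Defect} and~\ref{Thm:Subsurface}.

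In \S\ref{Sec:Harmonic} the horizontal foliation of a Hopf differential takes the place of $\lambda_\GL$. It meets every subsurface, but its leaves are not stretched exactly. The error is controlled by hyperbolic area. It matters only while $W$ is small in the flat metric, and during that time the shadow stays in a bounded set.

\subsection*{Acknowledgement}
The lines used in \S\ref{Sec:Criterion} are those of Bowditch \cite{Bow06,Bow14}, and that section adapts his argument. The surgery in Lemma~\ref{Lem:Minkowski} is a form of the unicorn and bicorn constructions \cite{HPW15,PS17}. Comparing length with intersection against the horocyclic foliation goes back to \cite{Thu86,Pap91}. The length--area estimates for harmonic maps follow ideas of \cite{Wol89,Min92}. The method for passing a ray through two given points is due to Tholozan \cite{Tho17} and was used in \cite{PW22}.

\section{Background}

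\subsection{Notation}
The surface $S$ is connected and oriented, of genus $g$ with $p$ punctures, and $3g-3+p\ge1$. The letter $C$ denotes an absolute constant, which may change from line to line. A constant is \emph{uniform} if it depends only on $S$, and $a\prec b$ means that $a$ is at most a uniform multiple of $b$.

\subsection{Curve graph}
Unless it is called an annulus, a subsurface $W\subseteq S$ is connected, essential, and neither an annulus nor a pair of pants. We realize $W$ with geodesic boundary and write $\widetilde W\subseteq\HH^2$ for its universal cover. An element of $\pi_1(W)$ is \emph{peripheral} if it is conjugate into the group of a boundary component or a puncture, or is trivial. A \emph{curve} in $W$ is simple, closed and non-peripheral. An \emph{arc} is simple and essential, with endpoints free to slide on $\partial W$. A lift of an arc $a$ joins two boundary geodesics $\partial_1,\partial_2$ of $\widetilde W$. The number $\I(a,b)$ counts the lifts of $b$ that are disjoint from $\partial_1$ and $\partial_2$ and separate them.

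Let $d_W$ be the metric on the curve graph of $W$, with the usual convention in complexity one. By \cite{Hem01,Sch06},
\begin{equation}\label{Eqn:Log}
d_W(a,b)\le C\log\big(2+\I(a,b)\big).
\end{equation}

Given an arc $a$, take a regular neighborhood of the union of $a$ and the components of $\partial W$ that it meets. Its one or two non-peripheral boundary curves are the \emph{closures} $a^*$ of $a$. A curve is its own closure.

\begin{lemma}\label{Lem:Closure}
Let $a$ and $b$ be arcs or curves. For all closures, $\I(a^*,b)\le 2\I(a,b)+2$ and $\I(a^*,b^*)\le4\I(a,b)+4$. For some closures, $\I(a^*,b^*)\ge(\I(a,b)-2)/4$.
\end{lemma}

\begin{proof}
Let $a$ be an arc. A closure runs at most twice along $a$ and at most once along $\partial W$, so $\I(a^*,b)\le2\I(a,b)+2$. The closures cut off a pair of pants containing $a$. The intersection of $b$ with it consists of at most $1+\frac12\sum\I(a^*,b)$ arcs, and each of them crosses $a$ at most twice. So some closure has $\I(a^*,b)\ge(\I(a,b)-2)/2$. In both bounds the additive term can be dropped if $b$ is a curve. Now apply these sharper bounds to $b$ and the curve $a^*$.
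\end{proof}

We extend $d_W$ to arcs by taking closures; then \eqref{Eqn:Log} still holds. A curve or lamination on $S$ \emph{meets} $W$ if its geodesic representative intersects the interior of $W$. The restriction $F|_W$ of a measured lamination is a finite sum of weighted arcs and a measured lamination in the interior of $W$. We write $\I(a,F)$ for $\I(a,F|_W)$. For an arc $a$, this is the measure of the set of leaves of $\widetilde F$ that separate $\partial_1$ from $\partial_2$.

\subsection{Thurston metric}\label{Sec:Thurston}
Let $\calF$ be a measured foliation on $X$, possibly partial, with its closed leaves around punctures removed. Almost every leaf lifts to a line with two distinct endpoints at infinity, and straightening these lines gives a measured lamination $F$. We call $\calF$ \emph{dominated} if the transverse measure of every path is at most its length. In that case $\I(\cdot,F)\le\ell_X$. A path in $\HH^2$ is \emph{efficient} if it meets almost every leaf at most once. We use the following results of \cite{Thu86}; see also \cite{Pap91} and \cite[\S2]{LMRT24}.

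\begin{itemize}
\item[(T1)] We have $\dL(X,Y)=\log\sup_\alpha\ell_Y(\alpha)/\ell_X(\alpha)$ over curves $\alpha$. The supremum is attained by a measured lamination.
\item[(T2)] A geodesic $\GL(t)=X_t$ has a compact maximally stretched lamination $\lambda_\GL$. For $s<t$ there is an $e^{t-s}$--Lipschitz homeomorphism $X_s\to X_t$, compatible with the markings, that takes each leaf of $\lambda_\GL$ to the corresponding leaf and multiplies its arc length by $e^{t-s}$.
\item[(T3)] Let $\lambda$ be a compact lamination on $X$, and let $\calF$ be the horocyclic foliation of a completion of $\lambda$. Then $\calF$ is dominated, the leaves of $\lambda$ are efficient, and the transverse measure along them is arc length. Hence $\I(\mu,F)=\ell_X(\mu)$ for every measured lamination $\mu$ supported in $\lambda$.
\end{itemize}

\subsection{Shadow map}\label{Sec:ShadowMap}
Let $\pi_W(X)$ be the set of shortest curves of $W$ in the metric $X$, and let $d_W(X,Y)$ be the diameter of $\pi_W(X)\cup\pi_W(Y)$. For $W=S$ this is the shadow used in \cite{LRT15}. By Corollary~\ref{Cor:Systole} below, $\pi_W(X)$ has diameter at most $C$. It also lies within a uniform distance of the projection of a short marking, which is the shadow used in \cite{LMRT24}.

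If $X'$ is close to $X$, then $\pi_W(X')\subseteq\pi_W(X)$. This has two consequences. First, a pointwise limit of paths with $K$--bounded backtracking has $(K+C)$--bounded backtracking. Second, the shadow of a continuous path makes no jump larger than $C$. Suppose such a path has $K$--bounded backtracking, and send $j$ to the first time its shadow is at distance at least $j$ from the starting point. This reparametrizes the shadow as a $(1,K')$--quasi-geodesic, with $K'$ depending only on $K$.

Now let $W$ be an annulus with core $\gamma$. Fix crossing lifts of $\gamma$ and of a simple geodesic $a$. Project the endpoints of $\widetilde a$ to $\widetilde\gamma$, and let $\tau_X$ be the signed distance between the projections divided by $\ell_X(\gamma)$. The relative twisting $d_W(X,Y)$ differs from $|\tau_X-\tau_Y|$ by at most $C$; see \cite[\S3]{Min96}.

\section{Hyperbolic geometry}\label{Sec:Hyperbolic}

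This section contains two estimates. The first says that a segment crossing a shortest curve many times is long. The second bounds the transverse measure of such a segment from above.

\begin{lemma}\label{Lem:Surgery}
\textup{(a)} If $x,y\in\pi_1(W)$ do not commute, then one of $x$, $y$, $xy$ is non-peripheral.

\textup{(b)} A non-peripheral loop in $W$ with transverse double points can be surgered to a curve that runs at most once over each part of the loop.
\end{lemma}

\begin{proof}
(a) Suppose all three are peripheral. The group $\langle x,y\rangle$ is free of rank two, so the convex core $N$ of the corresponding cover has $\chi(N)=-1$. The three elements are peripheral in $N$, and their classes in $H_1(N;\mathbb Z/2)$ are distinct and non-zero. Hence $N$ is a pair of pants, and each of its three ends covers an end of $W$. So $N\to W$ is a covering. It has degree one because $\chi(N)=-1$, but $W$ is not a pair of pants.

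(b) At a double point write the loop as $xy$. If $x$ and $y$ commute, they are powers of a non-peripheral element, so one of them is non-peripheral. Otherwise one of $x$, $y$, $xy^{-1}$ is non-peripheral by (a). In either case, resolving the double point gives a non-peripheral loop with fewer double points. Now induct.
\end{proof}

We will use the following observation. Let $g\neq1$ be a deck transformation, and let $H$ be a half-plane whose closure contains no fixed point of $g$. Suppose that $\partial H$ is disjoint from its other translates under $\langle g\rangle$. Then
\begin{equation}\label{Eqn:Half}
\text{the half-planes $g^kH$ are pairwise disjoint.}
\end{equation}
Indeed, any two of them miss a neighborhood of a fixed point of $g$, so they are disjoint or nested. Nesting would put a fixed point in the closure of $H$.

\begin{lemma}\label{Lem:Three}
Let $J$ be a proper subarc of a geodesic curve $b$ in $W$. Let $\sigma$ be a geodesic segment in $W$ that crosses $J$ three times. Then some loop formed by a subarc of $\sigma$ and a subarc of $J$ is non-peripheral.
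\end{lemma}

\begin{proof}
A lift of $\sigma$ crosses three lifts $\widetilde J$, $x\widetilde J$, $yx\widetilde J$ of $J$, and these lie on distinct lifts of $b$. The loops in question represent $x$, $y$ and $yx$. If all three were peripheral, then by Lemma~\ref{Lem:Surgery}(a) they would lie in one cyclic peripheral group. By \eqref{Eqn:Half}, the three lifts of $b$ would then bound disjoint half-planes. No geodesic crosses three such lines.
\end{proof}

\begin{corollary}\label{Cor:Systole}
Let $\alpha\in\pi_W(X)$ have length $R$.

\textup{(a)} A geodesic segment in $W$ that crosses $\alpha$ $n$ times has length at least $(n-2)R/6$.

\textup{(b)} Every curve or measured lamination $\mu$ in $W$ satisfies $\I(\alpha,\mu)\le6\ell_X(\mu)/R$.

\textup{(c)} If a curve $\beta$ of length at most $L$ meets $W$, then each component of $\beta\cap W$ is within distance $C\log(2+L)$ of $\alpha$.
\end{corollary}

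\begin{proof}
Any three points of $\alpha$ lie in a subarc of length at most $2R/3$. By Lemma~\ref{Lem:Surgery}(b), every non-peripheral loop in $W$ has length at least $R$. So by Lemma~\ref{Lem:Three}, a segment that crosses $\alpha$ three times has length at least $R/3$. This gives (a). Applying (a) to high powers of a curve gives (b) for curves, and continuity gives it for laminations. For (c), use \eqref{Eqn:Log} together with (a) if $R\ge1$, and with the collar lemma if $R<1$.
\end{proof}

\begin{proposition}\label{Prop:Overlap}
Let $\calF$ be a dominated foliation on $X$, with lamination $F$. Let $a$ be an arc in $W$ whose lift joins $\partial_1$ to $\partial_2$. Let $\beta$ be a curve on $X$ of length at most $R$, and let $\tbeta_1,\dots,\tbeta_n$, $n\ge4$, be lifts of $\beta$ that separate $\partial_1$ from $\partial_2$, listed in order. Suppose an efficient path passes in order through points $p_k\in\tbeta_k$, for $k=1,2,n-1,n$. Then its subpath from $p_2$ to $p_{n-1}$ has transverse measure at most $\I(a,F)+6R$.
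\end{proposition}

\begin{proof}
Each leaf that crosses the subpath separates $\{p_1,p_2\}$ from $\{p_{n-1},p_n\}$. Say that a leaf \emph{links} $\tbeta_k$ if its endpoints separate those of $\tbeta_k$. A leaf with the same endpoints as some $\tbeta_k$ is counted in $\I(a,F)$, and no leaf shares just one endpoint with $\tbeta_k$. From the remaining leaves we discard two families. Let $g_k$ generate the stabilizer of $\tbeta_k$.

First, discard the leaves that link both $\tbeta_1$ and $\tbeta_2$. Each has one endpoint behind $\tbeta_1$ and the other in the half-plane beyond $\tbeta_2$. By \eqref{Eqn:Half}, this set of leaves is disjoint from its other translates under $\langle g_1\rangle$. So its measure is at most $\I(\beta,F)\le R$. Discard likewise the leaves that link both $\tbeta_{n-1}$ and $\tbeta_n$.

Second, for each of the four indices $k$, discard the leaves that separate $p_k$ from both endpoints of $\tbeta_k$. By \eqref{Eqn:Half}, such a leaf separates $p_k$ from $g_kp_k$. These points are joined by a segment of length at most $R$, so the leaves in question have measure at most $R$.

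We have discarded measure at most $6R$. Any leaf that remains has the endpoints of one of $\tbeta_1,\tbeta_2$ on one side, and the endpoints of one of $\tbeta_{n-1},\tbeta_n$ on the other. Its straightening therefore separates $\partial_1$ from $\partial_2$.
\end{proof}

\section{A criterion for no backtracking}\label{Sec:Criterion}

The purpose of this section is to prove the following.

\begin{theorem}\label{Thm:Criterion}
Let $F$ be a measured lamination on $S$, and let $a,\gamma_1,\gamma_2,\gamma_3$ be arcs or curves in $W$. Suppose that $P\ge1$, that $0<u_1\le u_2\le u_3$, and that
\[
\I(\gamma_k,F)\le 1/u_k,\qquad \I(\gamma_k,a)\le P\big(1+u_k\I(a,F)\big),\qquad k=1,2,3.
\]
Then $d_W(\gamma_1,\gamma_2)+d_W(\gamma_2,\gamma_3)\le d_W(\gamma_1,\gamma_3)+C\log(2P)$.

The same conclusion holds if $a$ is a measured lamination in $W$ with $\I(a,F)>0$ and $\I(\gamma_k,a)\le Pu_k\I(a,F)$.
\end{theorem}

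For a finite sum $\eta=\sum w_j\eta_j$ of weighted arcs and curves in $W$, put $\eta(c)=\sum w_j\I(\eta_j,c)$. The summands are allowed to intersect.

\begin{lemma}\label{Lem:Minkowski}
If $a$ and $b$ are curves with $N=\I(a,b)>0$, then some curve $c$ satisfies
\[
\eta(c)^2\le64\,\eta(a)\eta(b)/N .
\]
\end{lemma}

\begin{proof}
Let $\theta=4\sqrt{\eta(a)\eta(b)/N}$. We look for $c$ with $\eta(c)\le2\theta$, so we may assume that $\eta(a),\eta(b)>\theta$. Make $a$ and $b$ geodesic, and put each $\eta_j$ in minimal position with both of them, away from $a\cap b$. Cut $a$ into at most $\lceil\eta(a)/\theta\rceil\le2\eta(a)/\theta$ open arcs, each crossing $\eta$ with total weight at most $\theta$. The cut points can be chosen off $b$. Do the same for $b$. There are at most $4\eta(a)\eta(b)/\theta^2=N/4$ pairs of pieces, so some piece of $a$ crosses some piece of $b$ at least three times. Lemmas~\ref{Lem:Three} and~\ref{Lem:Surgery}(b) give a curve that runs at most once over these two pieces.
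\end{proof}

For curves $a$ and $b$, let
\[
\calL(a,b)=\{\gamma:\ \I(\gamma,a)\I(\gamma,b)\le64\I(a,b)\}.
\]
If $N=\I(a,b)>0$ and $v>0$, put
\[
\|\gamma\|_v=\frac{\I(\gamma,a)}v+\frac{v\I(\gamma,b)}N .
\]
Then $\calL(a,b)$ is the union over $v$ of the sets $\{\|\gamma\|_v\le16\}$.

\begin{lemma}\label{Lem:Level}
\textup{(a)} If $\|\gamma\|_v,\|\gamma'\|_v\le P$, then $d_W(\gamma,\gamma')\le C\log(2+P)$.

\textup{(b)} For each $v$ and each curve $c$, there is a curve $\gamma$ with $\|\gamma\|_v\le16$ and the following property. It lies in $\calL(a,c)$ if $\I(c,a)/v\ge v\I(c,b)/N$, and in $\calL(b,c)$ otherwise.
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{Lem:Minkowski} to $\eta=\gamma+\gamma'$. Since $\eta(a)\le2Pv$ and $\eta(b)\le2PN/v$, some curve meets each of $\gamma$ and $\gamma'$ at most $16P$ times.

(b) Let $\theta$ be the larger of $\I(c,a)/v$ and $v\I(c,b)/N$. If $\theta=0$, take $\gamma=c$. Otherwise let $\eta=a/v+vb/N+c/\theta$. Then $\eta(a)\le2v$ and $\eta(b)\le2N/v$, so some curve $\gamma$ has $\eta(\gamma)\le16$. Any two of the three terms of $\eta(\gamma)$ have product at most $64$. Thus
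\[
\I(\gamma,a)\I(\gamma,c)\le64\,v\theta\qquad\text{and}\qquad \I(\gamma,b)\I(\gamma,c)\le64\,N\theta/v .
\]
In the first case $v\theta=\I(a,c)$, and in the second $N\theta/v=\I(b,c)$.
\end{proof}

\begin{lemma}\label{Lem:Order}
If $v\le v'$, $\|\gamma\|_v\le P$ and $\|c\|_{v'}\le P$, then $\gamma$ is within distance $C\log(2+P)$ of every geodesic from $a$ to $c$.
\end{lemma}

\begin{proof}
We use \cite[Proposition 3.1]{Bow14}; see also \cite{MS13}. Suppose that to each pair of vertices $x,y$ of a connected graph we assign a connected subgraph $L(x,y)$ containing them. Assume that $L(x,y)$ lies in the $h$--neighborhood of $L(x,z)\cup L(z,y)$ for all $z$, and has diameter at most $h$ when $d(x,y)\le1$. Then the Hausdorff distance from $L(x,y)$ to any geodesic from $x$ to $y$ is bounded in terms of $h$ alone.

We apply this to the $C$--neighborhoods of the sets $\calL(x,y)$. If $\I(x,y)\le2$, then $\calL(x,y)$ lies within $C$ of $x$ by \eqref{Eqn:Log}. This covers adjacent vertices, and it gives the other hypotheses when $\I(x,y)=0$. Now let $\I(x,y)>0$. By Lemma~\ref{Lem:Level}, the sets $\{\|\cdot\|_v\le16\}$ are non-empty and have bounded diameter. Doubling $v$ changes $\|\cdot\|_v$ by a factor of at most two, so the neighborhood is connected. Lemma~\ref{Lem:Level} also gives the triangle condition. Hence every $\calL(x,y)$ lies within $C$ of every geodesic from $x$ to $y$.

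If $\I(c,a)/v\ge v\I(c,b)/N$, then $\gamma$ is within $C\log(2+P)$ of $\calL(a,c)$ by Lemma~\ref{Lem:Level}. Otherwise $\|c\|_v\le2v\I(c,b)/N\le2P$, and $\gamma$ is within $C\log(2+P)$ of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
The last statement follows from the first by approximating $a$ with weighted curves. If $\I(a,F)=0$, each $\gamma_k$ meets $a$ at most $P$ times, and we are done. Otherwise, approximate the part of $F$ in the interior of $W$ by a weighted curve. After halving the $u_k$ and replacing $P$ by $4P$, we may assume that $F|_W=\sum w_lb_l$ is a finite sum of weighted arcs and curves. We have
\[
\sum_lw_l\sum_ku_k\I(\gamma_k,b_l)\le3\qquad\text{and}\qquad\sum_lw_l\I(a,b_l)=\I(a,F).
\]
So some $b=b_l$ has $N=\I(a,b)>0$ and $\sum_ku_k\I(\gamma_k,b)\le3N/\I(a,F)$. With $v_k=u_k\I(a,F)$, this gives
\[
\I(\gamma_k,a)\le P(1+v_k),\qquad \I(\gamma_k,b)\le3N/v_k .
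\]
If $v_k<1$, replace $(\gamma_k,v_k)$ by $(a,1)$. If $v_k>N$, replace it by $(b,N)$. This preserves both inequalities and the order of the $v_k$, and it moves $\gamma_k$ by at most $C\log(2P)$. So we may assume $1\le v_k\le N$.

If $N\le4$, every $\gamma_k$ is within $C\log(2P)$ of $a$. Otherwise Lemma~\ref{Lem:Closure} gives closures with $\I(a^*,b^*)\ge N/8$, and
\[
\I(\gamma_k^*,a^*)\le12Pv_k,\qquad \I(\gamma_k^*,b^*)\le16N/v_k .
\]
Thus $\|\gamma_k^*\|_{v_k}\le140P$ with respect to the pair $(a^*,b^*)$. By Lemma~\ref{Lem:Order}, for $j<k$,
\[
d_W(\gamma_j,\gamma_k)\le d_W(a,\gamma_k)-d_W(a,\gamma_j)+C\log(2P).
\]
Add these inequalities for $(j,k)=(1,2)$ and $(2,3)$, and apply the triangle inequality.
\end{proof}

\section{Shadow to the curve graph}\label{Sec:Shadow}

\begin{proof}[Proof of Theorem~\ref{Thm:Defect}]
Write $(X_1,X_2,X_3)=(X,Y,Z)$, and put
\[
D_1=\dL(X,Y)+\dL(Y,Z),\qquad D_2=\dL(Y,Z),\qquad D_3=0,\qquad E=D_1-\dL(X,Z).
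\]
Let $\alpha_k$ be a systole of $X_k$, let $R_k$ be its length, and set $u_k=e^{-D_k}/R_k$. By (T1), $u_1\le u_2\le u_3$. Let $\mu$ be a measured lamination realizing $\dL(X,Z)$, and let $F$ be given by (T3) for the support of $\mu$ on $Z$. Then
\[
\I(\alpha_k,F)\le\ell_Z(\alpha_k)\le1/u_k,\qquad
\ell_{X_k}(\mu)\le e^{D_1-D_k}\ell_X(\mu)=e^{E-D_k}\I(\mu,F).
\]
By Corollary~\ref{Cor:Systole}(b), $\I(\alpha_k,\mu)\le6e^Eu_k\I(\mu,F)$. Apply Theorem~\ref{Thm:Criterion} with $P=6e^E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Subsurface} for non-annular $W$]
Write $\GL(t)=X_t$. Fix three times, and shift the parameter so that the last of them is $0$. Let $\calF$ be given by (T3) for $\lambda_\GL$ on $X_0$, with lamination $F$. For $t\le0$, pull $\calF$ back to $X_t$ by a map as in (T2), and multiply its measure by $e^t$. The resulting foliation is dominated and has lamination $e^tF$. The leaves of $\lambda_\GL$ are efficient for it, and its measure along them is arc length.

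Let $\alpha_t\in\pi_W(X_t)$ have length $R_t$, and put $u_t=e^t/R_t$. By (T1), $u_t$ is non-decreasing. By domination, $\I(\alpha_t,F)\le1/u_t$.

Suppose that $\lambda_\GL$ contains the support of a measured lamination $\mu$ in the interior of $W$. Then $\ell_{X_t}(\mu)=e^t\I(\mu,F)$. So $\I(\alpha_t,\mu)\le6u_t\I(\mu,F)$ by Corollary~\ref{Cor:Systole}(b), and Theorem~\ref{Thm:Criterion} applies.

Otherwise, take a component of the intersection of a leaf of $\lambda_\GL$ with the interior of $W$. Each of its ends either reaches $\partial W$ or spirals towards $\partial W$, so it determines an arc $a$. Let $n=\I(\alpha_t,a)$. A lift of the leaf crosses the $n$ lifts of $\alpha_t$ that separate $\partial_1$ from $\partial_2$, at points $p_1,\dots,p_n$. If $n\ge4$, then Corollary~\ref{Cor:Systole}(a) and Proposition~\ref{Prop:Overlap} give
\[
(n-4)R_t/6\le d_{\HH^2}(p_2,p_{n-1})\le e^t\I(a,F)+6R_t .
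\]
In all cases, therefore, $\I(\alpha_t,a)\le40+6u_t\I(a,F)$. Apply Theorem~\ref{Thm:Criterion} with $P=40$.
\end{proof}

The case of annuli rests on an exact monotonicity property.

\begin{proposition}\label{Prop:Twist}
Let $a$ be a leaf of $\lambda_\GL$ that crosses the curve $\gamma$, and let $\tau_t=\tau_{X_t}$ be as in \S\ref{Sec:ShadowMap}. Let $k\ge1$ be an integer and let $s<t$. If $\tau_s>k/2$, then $\tau_t>k/2$. If $\tau_s<-k/2$, then $\tau_t<-k/2$.
\end{proposition}

\begin{proof}
Let $g$ generate the stabilizer of $\widetilde\gamma$. Parametrize $\widetilde a$ by arc length in $X_t$, and for $k\in\mathbb Z$ put
\[
D_k(t)=\lim_{r\to\infty}\Big(d_{\HH^2}\big(\widetilde a(r),g^k\widetilde a(-r)\big)-2r\Big).
\]
This does not depend on the choice of $\widetilde a(0)$. By (T2), $D_k(t)\le e^{t-s}D_k(s)$.

Write $\ell=\ell_{X_t}(\gamma)$ and $\tau=\tau_t$. In the upper half-plane, we may take $g(z)=e^\ell z$ and let $\widetilde a$ run from $-1$ to $e^{\tau\ell}$. Consider horoballs at $\xi$ and $\xi'$ with Euclidean diameters $d$ and $d'$. The signed distance between them is $\log(|\xi-\xi'|^2/dd')$. Applying this to the horoballs through $\widetilde a(0)$ at the two ends of $\widetilde a$, and to their translates, we get
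\[
D_k(t)=2\log\frac{e^{\tau\ell}+e^{k\ell}}{e^{\tau\ell}+1}-k\ell=2\log\frac{\cosh\big((\tau-k)\ell/2\big)}{\cosh(\tau\ell/2)} .
\]
So $D_k(t)<0$ exactly when $|\tau_t-k|<|\tau_t|$, and this condition persists as $t$ increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Subsurface} for annuli]
Let $s\le t$. By Proposition~\ref{Prop:Twist}, $\tau_s$ is within $1/2$ of the interval between $0$ and $\tau_t$. Hence $|\tau_t-\tau_s|\le|\tau_t|-|\tau_s|+1$. For $r\le s\le t$ we obtain $|\tau_s-\tau_r|+|\tau_t-\tau_s|\le|\tau_t-\tau_r|+2$.
\end{proof}

\section{Geodesics that do not backtrack}\label{Sec:Harmonic}

\subsection{Harmonic map rays}
Until \S\ref{Sec:Limit}, the surface $S$ is closed. Let $M$ be a Riemann surface marked by $S$, and let $q\ne0$ be a holomorphic quadratic differential on $M$. By \cite{Wol89}, there is a unique hyperbolic metric $g_t$ for which the identity map $M\to(M,g_t)$ is harmonic with Hopf differential $e^{2t}q/4$. It depends continuously on $t$ and $q$. The path $X_t=(M,g_t)$, $t\in\mathbb R$, is the \emph{harmonic map ray} of $q$. In a flat coordinate $z=x+iy$ with $q=dz^2$,
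\begin{equation}\label{Eqn:Metric}
g_t=e^{2t}dx^2+\rho_t^2\,(dx^2+dy^2),\qquad \rho_t=e^t\sinh(G_t/2).
\end{equation}
Here $e^{-G_t}<1$ is the modulus of the Beltrami coefficient of the harmonic map, which increases with $t$ \cite[\S4]{Wol89}. We use three consequences of \eqref{Eqn:Metric}.

\begin{itemize}
\item[(H1)] The vertical foliation with measure $e^t|dx|$ is dominated on $X_t$.
\item[(H2)] We have $\int_M\rho_t^2\,dx\,dy\le\operatorname{Area}(g_t)=2\pi|\chi(S)|$.
\item[(H3)] For $s\le t$ we have $g_t\le e^{2(t-s)}g_s$, and hence $\dL(X_s,X_t)\le t-s$.
\end{itemize}

Let $\lambda$ and $F$ be the horizontal and vertical laminations of $q$, with measures $|dy|$ and $|dx|$. Horizontal leaves are efficient for the vertical foliation. Bounded backtracking passes to limits, so in proving Theorem~\ref{Thm:Ray} we may rotate $q$ by a small angle. We therefore assume that $q$ has no horizontal or vertical saddle connection. Then $\lambda$ and $F$ are minimal and filling.

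Let $B\ge1$ be a Bers constant for $S$. By the collar lemma, distinct lifts of a curve of length at most $B$ are at least a uniform distance $\delta>0$ apart. Fix a subsurface $W$. For each $t$, choose a curve $\beta_t$ that meets $W$ and has length at most $B$ on $X_t$, and let $\gamma_t$ be a component of $\beta_t\cap W$. By Corollary~\ref{Cor:Systole}(c), $\gamma_t$ is uniformly close to $\pi_W(X_t)$. By (H1),
\begin{equation}\label{Eqn:Vertical}
\I(\gamma_t,F)\le Be^{-t}.
\end{equation}

For the next three statements assume $W\ne S$. Then $\lambda|_W=\sum m_ja_j$ and $F|_W=\sum h_lb_l$ are sums of weighted arcs, with a uniformly bounded number of terms. Put
\[
m=\sum m_j,\qquad h=\sum h_l,\qquad \nu_j=\I(a_j,F),\qquad A=\sum_jm_j\nu_j=\sum_{j,l}m_jh_l\I(a_j,b_l).
\]

\begin{proposition}\label{Prop:Horizontal}
If $e^tm_j(1+e^t\nu_j)\ge1$, then $\I(\gamma_t,a_j)\prec1+e^t\nu_j$.
\end{proposition}

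\begin{proof}
All geodesics here are taken in $X_t$. Let a lift of $a_j$ join $\partial_1$ to $\partial_2$. Let $\tbeta_1,\dots,\tbeta_n$ be the lifts of $\beta_t$ that separate $\partial_1$ from $\partial_2$. Then $\I(\gamma_t,a_j)\le n$, and we may assume $n\ge4$.

Consider the non-singular horizontal leaves in $\widetilde M$ that have one endpoint behind $\partial_1$ and the other behind $\partial_2$. They form a set $\mathcal H$ of measure $m_j$. Orient each $\omega\in\mathcal H$ from $\partial_1$ to $\partial_2$. Let $p_{n-1}$ be its first point on $\tbeta_{n-1}$, and let $p_2$ be its last point on $\tbeta_2$ before $p_{n-1}$. The segment $\sigma_\omega=[p_2,p_{n-1}]$ of $\omega$ lies in the open strip between $\partial_1$ and $\partial_2$. The leaf $\omega$ meets $\tbeta_1$ before this segment and $\tbeta_n$ after it. So by Proposition~\ref{Prop:Overlap}, the flat length of $\sigma_\omega$ is at most $e^{-t}\xi$, where $\xi=e^t\nu_j+6B$. Its $g_t$--length is at least $(n-3)\delta$. By \eqref{Eqn:Metric},
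\begin{equation}\label{Eqn:Leaf}
(n-3)\delta\le\xi+\int_{\sigma_\omega}\rho_t\,dx .
\end{equation}

We claim that $\Omega=\bigcup_\omega\sigma_\omega$ projects injectively to $M$. Suppose that $z\in\sigma_\omega$ and $gz\in\sigma_{\omega'}$ for a deck transformation $g$. Then $\omega'=g\omega$. Among the lifts of $\partial W$ crossed by the straightening of $\omega'$, both $(\partial_1,\partial_2)$ and $(g\partial_1,g\partial_2)$ are consecutive pairs. Distinct consecutive pairs bound disjoint open strips, and $gz$ lies in both strips. So $g$ preserves the pair $\{\partial_1,\partial_2\}$, which forces $g=1$. This proves the claim.

The flat area of $\Omega$ is at most $m_je^{-t}\xi$. Average \eqref{Eqn:Leaf} over $\mathcal H$, and use the Cauchy--Schwarz inequality, the claim and (H2):
\[
(n-3)\delta\le\xi+\frac1{m_j}\int_\Omega\rho_t\,dx\,dy\le\xi+\sqrt{\frac{2\pi|\chi(S)|\,\xi}{e^tm_j}} .
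\]
The hypothesis gives $e^tm_j\xi\ge1$, so the right side is $\prec\xi$.
\end{proof}

The next two lemmas deal with the times when no $j$ satisfies this hypothesis.

\begin{lemma}\label{Lem:Flat}
Some curve in $W$ has flat length $\prec m+h+\sqrt A$.
\end{lemma}

\begin{proof}
Let $\eta=\lambda|_W+F|_W$. The flat length of a curve $c$ in $W$ is at most $\eta(c)$. Choose $j$ and $l$ with $A\prec m_jh_lN$, where $N=\I(a_j,b_l)$, and put $\nu'=\I(b_l,\lambda)$. Note that $m_j\nu_j\le A$ and $h_l\nu'\le A$. By Lemma~\ref{Lem:Closure},
\[
\eta(a_j^*)\le2(m+h+\nu_j),\qquad\eta(b_l^*)\le2(m+h+\nu').
\]
We are done if $\nu_j$ or $\nu'$ is at most $m+h$. Otherwise
\[
\eta(a_j^*)\,\eta(b_l^*)\le16\,\nu_j\nu'\le16A^2/(m_jh_l)\prec AN .
\]
If $N\le4$, one of these two closures is the required curve. If $N>4$, choose closures with $\I(a_j^*,b_l^*)\ge N/8$ and apply Lemma~\ref{Lem:Minkowski}.
\end{proof}

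\begin{lemma}\label{Lem:Conformal}
Suppose that a curve $c$ in $W$ has flat length at most $D$. Then $d_W(X_s,X_0)$ is bounded in terms of $D$ and $S$, for all $s\le0$.
\end{lemma}

\begin{proof}
In this proof, bounds depend only on $D$ and $S$. Consider the conformal metric $\sigma^2|dz|^2$ with $\sigma^2=1+\rho_s^2+\rho_0^2$. It is at least as large as $g_s$ and $g_0$. By Corollary~\ref{Cor:Systole}(c), it suffices to find a curve of bounded $\sigma$--length that meets $W$.

By (H2), the $\sigma$--area of any set exceeds its flat area by at most $4\pi|\chi(S)|$. Let $B_r\subset M$ be the flat ball of radius $r$ about a point $p\in c$. It is covered by straight segments of length at most $r$ issuing from $p$ and from the zeros of $q$, so its flat area is $\prec r^2$. By the coarea formula, there is $r\in(D,2D)$ for which $\partial B_r$ is a union of disjoint circles of bounded total $\sigma$--length. Add to $B_r$ its complementary discs. The flat metric is non-positively curved, so these discs have bounded total area by the isoperimetric inequality. We obtain a connected $\pi_1$--injective surface $\Sigma\supset c$ whose $\sigma$--area and boundary $\sigma$--length are bounded. If $\Sigma$ is an annulus, its boundary is homotopic to $c$ and we are done.

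Otherwise $\Sigma$ has a pants decomposition of bounded $\sigma$--length. To see this, attach a flat cylinder of height one to each boundary circle, and uniformize. The cylinders have modulus bounded below, so the boundary geodesics have bounded hyperbolic length. Bers' theorem and the collar lemma \cite{Bus92} give pants curves whose collars have modulus bounded below. The length--area inequality gives representatives of bounded $\sigma$--length, and collapsing the cylinders does not lengthen them.

One of these pants curves, or a component of $\partial\Sigma$, meets $W$. If not, $W$ could be isotoped off all of them. It does not fit in a pair of pants, so it would be disjoint from $\Sigma$. This is impossible, because $c\subset\Sigma$ is non-peripheral in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ray}]
We find a time $t_0$ such that the shadow of $(-\infty,t_0]$ has uniformly bounded diameter, and backtracking on $[t_0,\infty)$ is uniformly bounded. This is enough.

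Suppose $W\neq S$. Let $t_1$ be the first time at which $e^tm_j(1+e^t\nu_j)\ge1$ for some $j$. This inequality then holds for the same $j$ at all later times. By \eqref{Eqn:Vertical} and Proposition~\ref{Prop:Horizontal}, Theorem~\ref{Thm:Criterion} applies with $a=a_j$, $u=e^t/B$ and a uniform $P$. So backtracking on $[t_1,\infty)$ is uniformly bounded.

Let $t_2=-\log h$. For $t\ge t_2$, \eqref{Eqn:Vertical} gives $\sum h_l\I(\gamma_t,b_l)\le Bh$. Hence $\gamma_t$ meets some $b_l$ at most $B$ times. The arcs $b_l$ are disjoint, so the shadow of $[t_2,\infty)$ has uniformly bounded diameter.

Put $t_0=\min(t_1,t_2)$, and rescale $q$ so that $t_0=0$. Then $h\le1$, and $m_j(1+\nu_j)\le1$ for all $j$. Thus $m+h+\sqrt A\prec1$. By Lemmas~\ref{Lem:Flat} and~\ref{Lem:Conformal}, the shadow of $(-\infty,0]$ has uniformly bounded diameter.

Finally, let $W=S$. Rescale $q$ to have area one, so that $\I(\lambda,F)=1$, and take $t_0=0$. For $t\ge0$, \eqref{Eqn:Metric} and (H2) give
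\[
\delta\I(\beta_t,\lambda)\le\ell_{X_t}(\lambda)\le e^t+\sqrt{2\pi|\chi(S)|}\prec e^t .
\]
So Theorem~\ref{Thm:Criterion} applies with $a=\lambda$. For $t\le0$, the conformal metric $(1+\rho_t^2)|dz|^2\ge g_t$ has uniformly bounded area. By the length--area inequality, a fixed Bers curve of $M$ has uniformly bounded length on all these $X_t$.
\end{proof}

\subsection{Passing to the limit}\label{Sec:Limit}
The following lemma is the argument of \cite{Tho17}.

\begin{lemma}\label{Lem:Through}
Let $S$ be closed, let $X\ne Y$, and let $T>\dL(X,Y)$. Then some harmonic map ray has $X_0=X$ and $X_T=Y$.
\end{lemma}

\begin{proof}
Let $E(M,X)$ be the energy of the harmonic map $M\to X$. As a function of $M\in\T$, it is proper and $C^1$, and its differential is a fixed non-zero multiple of the Hopf differential \cite{Tro92,Tho17}. Composing with an optimal Lipschitz map shows that $E(M,Y)\le e^{2\dL(X,Y)}E(M,X)$. So $e^{2T}E(M,X)-E(M,Y)$ is positive and proper, and it has a minimum. At the minimum, the Hopf differential for $Y$ is $e^{2T}$ times the one for $X$. These differentials are non-zero because $X\ne Y$.
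\end{proof}

We treat punctures by doubling. If $S$ is closed, put $\bar S=S$ and $X^\epsilon=X$. Otherwise, open each cusp of $X$ into a geodesic boundary of length $\epsilon$, keeping the Fenchel--Nielsen coordinates fixed. Let $X^\epsilon\in\mathcal T(\bar S)$ be the double of the resulting surface.

\begin{lemma}\label{Lem:Double}
We have $\limsup_{\epsilon\to0}\dL(X^\epsilon,Y^\epsilon)\le\dL(X,Y)$.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be optimal, with Lipschitz constant $L\ge1$, and let $\kappa>0$. In a cusp, let $r\ge0$ be the depth, and let $f_0$ be an isometry onto the corresponding cusp of $Y$. Lift both maps equivariantly. They are Lipschitz, so $d(f,f_0)\le D(1+r)$ for some $D$. Since $\int^\infty dr/(1+r)$ diverges, there is a function $\phi(r)$ that rises from $0$ to $1$ on a bounded interval and has $|\phi'|\le\kappa/(D(1+r))$.

As in \cite{GK17}, replace $f(z)$ by the point at fraction $\phi(r(z))$ along the geodesic from $f(z)$ to $f_0(z)$. By convexity of the distance in $\HH^2$, the new map is $(L+\kappa)$--Lipschitz. It is an isometry deep in each cusp, so it restricts to a map between $X$ and $Y$ truncated at a common large depth.

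As $\epsilon\to0$, these truncated surfaces are $(1+o(1))$--bi-Lipschitz to the halves of $X^\epsilon$ and $Y^\epsilon$ with collars removed, by maps that are isometric on the boundary. The collars removed from the two surfaces are isometric. Extend isometrically over the collars and double. This gives an $(L+\kappa+o(1))$--Lipschitz map $X^\epsilon\to Y^\epsilon$ compatible with the markings, and (T1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exist}]
Let $T=\dL(X,Y)>0$. By Lemma~\ref{Lem:Double}, there are $\epsilon_n\to0$ and $T_n\to T$ with $T_n>\dL(X^{\epsilon_n},Y^{\epsilon_n})$. By Lemma~\ref{Lem:Through}, there are harmonic map rays $Z_n(t)$ in $\mathcal T(\bar S)$ with $Z_n(0)=X^{\epsilon_n}$ and $Z_n(T_n)=Y^{\epsilon_n}$.

By (H3), for $t\in[0,T_n]$ the length of any curve on $Z_n(t)$ lies between $e^{-T_n}$ times its length on $Y^{\epsilon_n}$ and $e^{T_n}$ times its length on $X^{\epsilon_n}$. So the lengths of the doubling curves tend to zero, and the Fenchel--Nielsen coordinates of the half $S\subseteq\bar S$ stay in a compact set. Fix a non-principal ultrafilter. For $t\in[0,T]$, let $Z(t)\in\T$ be the limit along it of the restrictions of $Z_n(tT_n/T)$ to $S$.

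Then $Z(0)=X$ and $Z(T)=Y$. By (H3) and (T1), $\dL(Z(s),Z(t))\le t-s$ for $s\le t$. The triangle inequality forces equality, so $Z$ is a Thurston geodesic.

Let $W\subseteq S$ be a non-annular subsurface, viewed also as a subsurface of $\bar S$. For each $t$, the ratio of the lengths on $Z_n(tT_n/T)$ and on $Z(t)$ tends to one, uniformly over the curves of $S$. Hence $\pi_W(Z_n(tT_n/T))\subseteq\pi_W(Z(t))$ for all $n$ in a set belonging to the ultrafilter. By Theorem~\ref{Thm:Ray} for $\bar S$, the path $Z$ has bounded backtracking in $W$, with a constant that depends only on $S$.

For closed $S$, a harmonic stretch line is by definition a limit of harmonic map rays \cite{PW22}. The last assertion therefore follows from Theorem~\ref{Thm:Ray} and \S\ref{Sec:ShadowMap}.
\end{proof}

\end{document}
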